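\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}

\title[Fractional filtration equations from arbitrary initial states]{Derivation of fractional filtration equations from arbitrary initial states, with a rate for the porous medium model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
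We prove that gradient exclusion processes with long jumps on $\Z^d$ converge to a fractional filtration equation, with no entropy condition on the initial law. Every continuous nondecreasing nonlinearity arises in this way. For the fractional porous medium model we obtain an explicit algebraic rate of convergence, uniform over all initial configurations.
\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit identifies the equation that governs the density of a large system of randomly moving particles. It raises three further questions: from which initial states does the convergence hold, how fast is it, and which equations can be reached? We study them for exclusion processes with long jumps and the fractional filtration equation
\begin{equation}\label{pde}
\partial_t\rho=-(-\Delta)^{\gamma/2}\Phi(\rho)\quad\text{in }[0,T]\times\R^d,\qquad \rho_0=g.
\end{equation}
Here $\gamma\in(0,2)$, the profile $g:\R^d\to[0,1]$ is measurable, and $\Phi$ is continuous and nondecreasing.

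Jara \cite{J} obtained the linear equation from the exclusion process with long jumps, and some nonlinear ones from zero-range processes. Cardoso, de Paula and Gon\c calves \cite{CDG} introduced a long-range version of the constrained model of \cite{GLT} and derived \eqref{pde} for $d=1$ and $\Phi(\rho)=\rho^2$. Their theorem assumes the entropy bound $H(\mu_n|\nu_b)\le Cn$ with respect to a Bernoulli measure of density $b\in(0,1)$. This forces $g-b\in L^2(\R)$, so it excludes compactly supported profiles, profiles with different limits at $\pm\infty$, and nonconstant periodic profiles.

Integer powers were treated in \cite{CG} under the same bound. The most general result we know is that of Cardoso, Gon\c calves and Nahum \cite{CGN}. It covers all dimensions and a class of power series $\Phi$, built on the approach of \cite{GNS} to non-integer powers. Its replacement lemmas still require an entropy bound, now relative to a nonconstant profile. For nearest-neighbor jumps on the torus, Nahum \cite{N} realized every $\Phi$ with a continuous positive derivative, and asked for a long-range analogue. These results are qualitative. Rates are known for several nondegenerate nearest-neighbor systems \cite{DMOW,FGW,MMM}, but we know of none for a constrained model with long jumps.

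We improve the main theorem of \cite{CDG} in three ways, in every dimension.
\begin{itemize}
\item The entropy bound is removed: every sequence of initial laws associated with any measurable profile is allowed (Theorem \ref{main1}).
\item Every continuous nondecreasing $\Phi$ is reached. This includes $\rho^m$ for all real $m>0$ and Stefan-type nonlinearities with flat pieces, and it supplies the long-range analogue asked for in \cite{N}.
\item For $\Phi(\rho)=\rho^m$ with integer $m\ge2$, the mean square error is $O(n^{-\kappa})$ with $\kappa$ explicit (Theorem \ref{main2}). No regularity or positivity of $g$ is needed. For the model of \cite{CDG},
\[
\kappa=\frac{\gamma}{1+\gamma}\quad\text{if }\gamma\le\tfrac43,\qquad
\kappa=\frac{3\gamma(2-\gamma)}{6-\gamma}\quad\text{if }\gamma\ge\tfrac43 .
\]
\end{itemize}

The proofs in \cite{CDG,CG,CGN} use the entropy method of \cite{GPV}. We instead compare a mesoscopic average of the configuration directly with the solution. Several ingredients have precedents. Comparison in a negative Sobolev norm is used in \cite{FS,GOVW,DMOW}. The idea of bounding the entropy production locally, through a recursion over nested boxes, is due to Fritz \cite{F}; see also \cite{LM}. We carry it out for long jumps and degenerate rates. Our weight is of the type used in \cite{BV}, and moving particles with the help of clusters goes back to \cite{GLT,CDG}.

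The main obstacle to a good rate is that the jump rates and the dissipation of the equation both vanish at low density. The key new estimate, Lemma \ref{rep2}, shows that the replacement error vanishes fast enough to be absorbed by this dissipation.

We do not claim that $\kappa$ is optimal (see Remark \ref{lower}), and we give no rate for general $\Phi$. The slow barrier and the multiple occupancy considered in \cite{CGN} are not treated.

The article is organized as follows. Section \ref{s2} contains the models and the results, and Section \ref{s3} explains how the equation and the exponent arise. Section \ref{s4} bounds the local entropy production. The theorems are proved in Section \ref{s5}, using the replacement lemmas of Section \ref{s6}. The deterministic estimates are in the appendices.

\section{Statement of results}\label{s2}

\subsection{The model}
Let $\Omega=\{0,1\}^{\Z^d}$. Let $\eta^{x,y}$ be the configuration $\eta$ with its values at $x$ and $y$ exchanged. For $h:\Omega\to\R$ put $h_x(\eta)=h(\eta(x+\cdot))$. Let $e_1,\dots,e_d$ be the canonical basis and $e=e_1$. Set $p(z)=c_\gamma|z|^{-d-\gamma}$ for $z\in\R^d\setminus\{0\}$ and $p(0)=0$, where $c_\gamma$ is such that $\sum_{z\in\Z^d}p(z)=1$. We consider the generator
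\[
\cL f(\eta)=\frac12\sum_{x,y}p(y-x)c_{x,y}(\eta)[f(\eta^{x,y})-f(\eta)].
\]

\begin{definition}
Let $M\ge1$ be an integer. Let $h:\Omega\to[-M,M]$ depend on at most $M$ sites, all within distance $M$ of the origin. Translation invariant rates are called $(h,M)$-gradient if:
\begin{itemize}
\item[(R1)] $0\le c_{x,y}(\eta)=c_{y,x}(\eta)=c_{x,y}(\eta^{x,y})\le M$, and $c_{x,y}$ depends only on sites within distance $M$ of $\{x,y\}$;
\item[(R2)] $c_{x,y}(\eta)\ge1/M$ if $|x-y|=1$ and $\eta(x)\ne\eta(y)$;
\item[(R3)] for each $z\neq0$ there are local functions $J^{z,i}$, bounded by $M$, such that
\[
c_{x,x+z}(\eta)[\eta(x)-\eta(x+z)]=h_x-h_{x+z}+\sum_{i=1}^d\big(J^{z,i}_{x+e_i}-J^{z,i}_x\big).
\]
\end{itemize}
We write $\Phi_h(\rho)=\int h\,d\nu_\rho$, where $\nu_\rho$ is the Bernoulli product measure of density $\rho$.
\end{definition}

Under (R1) the process exists, and continuous functions with summable single-site oscillations lie in the domain of its generator \cite[Theorem I.3.9]{L}. The measure $\nu:=\nu_{1/2}$ is reversible.

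Our examples are long-range versions of the rates of \cite{N}. Given a nondecreasing $F:\{0,\dots,L\}\to\R$, put $h=F\big(\sum_{k=0}^{L-1}\eta(ke)\big)$ and
\[
N^i_{x,y}=\sum_{k=1}^{i-1}\eta(x-ke)+\sum_{k=1}^{L-i}\eta(y+ke),\qquad
\hat c_{x,y}=\sum_{i=1}^L\big[F(N^i_{x,y}+1)-F(N^i_{x,y})\big].
\]
Define
\begin{equation}\label{rates}
c_{x,y}=\tfrac12(\hat c_{x,y}+\hat c_{y,x})\quad\text{if }|x-y|>L,\qquad c_{x,y}=1\quad\text{otherwise}.
\end{equation}

\begin{lem}
The rates \eqref{rates} are $(h,M)$-gradient for some $M\le C_dL(1+\|F\|_\infty)$.
\end{lem}
\begin{proof}
For $|x-y|>L$, the function $\hat c_{x,y}$ involves neither $\eta(x)$ nor $\eta(y)$, so (R1) and (R2) hold. Put $H^i_{x,y}=F(N^i_{x,y}+\eta(x))$. Then $H^L_{x,y}=h_{x-(L-1)e}$. Also, $F(N^i_{x,y}+\eta(y))$ equals $h_y$ for $i=1$ and $H^{i-1}_{x-e,y-e}$ for $i\ge2$. Hence, for all $x\ne y$,
\begin{equation}\label{grad}
\hat c_{x,y}[\eta(x)-\eta(y)]=h_{x-(L-1)e}-h_y+\sum_{i=1}^{L-1}\big(H^i_{x,y}-H^i_{x-e,y-e}\big).
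\end{equation}
A difference $f_{x+z}-f_x$ is a sum of $|z|_1$ unit gradients. Applied to $h_{x-(L-1)e}-h_x$, this gives (R3) on long bonds. Applied to $f=\eta(0)-h$, it gives (R3) on short bonds.
\end{proof}

\begin{rem}\label{examples}
(i) For $F(j)=\Phi(j/L)$, the function $\Phi_h$ is the $L$-th Bernstein polynomial of $\Phi$. It converges uniformly to $\Phi$ as $L\to\infty$.

(ii) For $L=m$ and $F=\mathbf 1_{\{m\}}$ we get $\Phi_h(\rho)=\rho^m$. We call these the porous medium rates. For $d=1$ they agree with the rates of \cite{CG} on bonds longer than $m$. Short bonds are treated separately because, for $m\ge3$, the symmetrized formula need not be invariant under the exchange there.

(iii) For $m=2$ one may use $\frac12(\hat c_{x,y}+\hat c_{y,x})$ on every bond: (R1) and (R2) hold by inspection, and (R3) by \eqref{grad}. For $d=1$ this is exactly the model of \cite{CDG}.
\end{rem}

\subsection{Empirical measure}
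Fix $T>0$, and let $\eta_t$ be the process with generator $n^\gamma\cL$ and initial law $\mu_n$. For a family $(f_x)_{x\in\Z^d}$ put $[f](v)=f_{\lfloor nv\rfloor}$, $v\in\R^d$. We represent the empirical measure by its density $\pi^n_t=[\eta_t]$, and write $\langle f,G\rangle=\int fG\,dv$. For $G\in C_c(\R^d)$, the difference between $\langle\pi^n_t,G\rangle$ and $n^{-d}\sum_xG(x/n)\eta_t(x)$ tends to zero uniformly in the configuration. It is $O(1/n)$ if $G$ is smooth. We say that $(\mu_n)$ is \emph{associated with $g$} if $\langle\pi^n_0-g,G\rangle\to0$ in probability for all $G\in C_c(\R^d)$.

Fix an even smooth probability density $\phi$ supported in the unit ball, and let $\phi_\ve=\ve^{-d}\phi(\cdot/\ve)$. Let $\Lambda_k=\{-k,\dots,k\}^d$. For an integer $1\le\ell\le n$ put $\ve=\ell/n$ and
\[
Sf(v)=\frac1{|\Lambda_\ell|}\sum_{z\in\Lambda_\ell}(\phi_\ve*f)(v+z/n).
\]
The \emph{local density at scale $\ell$} is $u_t=S\pi^n_t$.

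\subsection{Fractional filtration equation}
We normalize $A=(-\Delta)^{\gamma/2}$ as in \cite{CDG}:
\[
Af(v)=\mathrm{p.v.}\int p(v-v')[f(v)-f(v')]\,dv'.
\]

\begin{definition}
A measurable $\rho:[0,T]\times\R^d\to[0,1]$ is a weak solution of \eqref{pde} if, for all $t\le T$ and $G\in C_c^\infty(\R^d)$,
\[
\langle\rho_t,G\rangle=\langle g,G\rangle-\int_0^t\langle\Phi(\rho_s),AG\rangle\,ds.
\]
\end{definition}

The weak solution exists and is unique; see Appendix \ref{apC}. No energy condition is imposed, so the solutions of \cite{CDG} are weak solutions in this sense.

Let $\omega(v)=(1+|v|^2)^{-(d+\gamma)/2}$ and $\lambda=1+\sup|A\omega|/\omega$, which is finite by Appendix \ref{apB}. Put $P_t=e^{-tA}$ and $\cR=(\lambda+A)^{-1}=\int_0^\infty e^{-\lambda t}P_t\,dt$. For bounded $w,w'$ define
\[
\|w\|_\omega^2=\int\omega w^2,\qquad (w,w')_*=\frac12\int\omega\,(w\,\cR w'+w'\,\cR w),\qquad\|w\|_*^2=(w,w)_* .
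\]
The last expression defines a weighted $H^{-\gamma/2}$ norm; see Proposition \ref{norm}.

\subsection{The main results}

\begin{thm}\label{main1}
For each $n$ let the rates be $(h^n,M_n)$-gradient, with $M_n\le n^{\gamma(2-\gamma)/50}$ for large $n$. Suppose that $\Phi_{h^n}$ converges uniformly on $[0,1]$ to a nondecreasing function $\Phi$. Let $(\mu_n)$ be any sequence associated with a measurable $g:\R^d\to[0,1]$, and let $\rho$ be the weak solution of \eqref{pde}. Then, for every $G\in C_c(\R^d)$,
\[
\sup_{t\le T}\Big|\frac1{n^d}\sum_xG(\tfrac xn)\eta_t(x)-\langle\rho_t,G\rangle\Big|\longrightarrow0\quad\text{in probability}.
\]
\end{thm}

By Remark \ref{examples}(i), every continuous nondecreasing $\Phi$ occurs: take any $L_n\to\infty$ with $L_n=o(n^{\gamma(2-\gamma)/50})$.

\begin{thm}\label{main2}
Let $m\ge2$ be an integer and $h=\prod_{k=0}^{m-1}\eta(ke)$. Fix $(h,M)$-gradient rates that agree with the porous medium rates for $|x-y|>M$. Put
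\[
a=\min\Big\{1,\frac{m+1}m(2-\gamma)\Big\},\qquad\kappa=\frac{a\gamma}{a+\gamma},\qquad\ell=\lceil n^{\gamma/(a+\gamma)}\rceil .
\]
There is $C=C(d,\gamma,m,M,T)$ with the following property. For every $n$, every initial law and every measurable $g:\R^d\to[0,1]$, the weak solution $\rho$ of \eqref{pde} with $\Phi(\rho)=\rho^m$ satisfies
\[
\E\sup_{t\le T}\|\pi^n_t-\rho_t\|_*^2+\E\int_0^T\!\!\int\omega\,|u_t-\rho_t|^{m+1}\,dv\,dt\le C\big(\E\|\pi_0^n-g\|_*^2+n^{-\kappa}\big).
\]
\end{thm}

\begin{cor}\label{cor}
In Theorem \ref{main2}, let $\mu_n$ be the product measure whose density at $x$ is the mean of $g$ on $\frac1n(x+[0,1)^d)$. Then the right-hand side is at most $Cn^{-\kappa}$. In particular, for $G\in C_c^\infty(\R^d)$,
\[
\E\sup_{t\le T}\Big|\frac1{n^d}\sum_xG(\tfrac xn)\eta_t(x)-\langle\rho_t,G\rangle\Big|^2\le C_G\,n^{-\kappa},
\]
uniformly in $g$. The choice $g=[\eta_0]$ covers every deterministic initial configuration.
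\end{cor}

Below, the constants in $\lesssim$ and $O(\cdot)$ depend on $d,\gamma,T$ and on the exponent $\theta$ of Proposition \ref{cons}. In arguments specific to Theorem \ref{main2} they may also depend on $m$ and $M$. We always assume $M\le\ell\le n$.

\section{Heuristic argument to deduce the equation and the rate}\label{s3}

Let $\varphi_x=S\mathbf 1_{\frac1n(x+[0,1)^d)}$. Then $0\le\varphi_x\lesssim\ell^{-d}$, $\sum_x\varphi_x=1$ and $\varphi_x=\varphi_0(\cdot-x/n)$. We have $u=\sum_x\varphi_x\eta(x)$, so an exchange changes $u$ by $0$ or $\pm\psi_{x,y}$, where $\psi_{x,y}=\varphi_y-\varphi_x$. Define
\[
q=\sum_x\varphi_xh_x,\qquad r=q-\Phi_h(u),\qquad\cE=n^\gamma\cL u+Aq .
\]
By Dynkin's formula,
\begin{equation}\label{dynkin}
u_t=u_0-A\int_0^t\big(\Phi_h(u_s)+r_s\big)ds+\int_0^t\cE_s\,ds+\cM_t,
\end{equation}
where $\cM_t(v)$ is a martingale for each $v$. Thus $u$ solves the equation up to three errors: $\cE$, $\cM$ and $r$. The first two are controlled by the next propositions, proved in Appendix \ref{apA}.

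\begin{prop}\label{cons}
If $0<\theta<1$ and $\theta\le2-\gamma$, then $\|\cR\cE\|_\infty\lesssim M\ell^{-\theta}$ for every configuration.
\end{prop}

\begin{prop}\label{noise}
For every $v\in\R^d$,
\[
n^\gamma\sum_{x,y}p(y-x)\Big(\|\psi_{x,y}\|_*^2+\int_0^\infty\big(P_t\psi_{x,y}(v)\big)^2dt\Big)\lesssim\ell^{-d}.
\]
\end{prop}

We also need the following facts, proved in Appendix \ref{apB}.

\begin{prop}\label{norm}
The form $(\cdot,\cdot)_*$ is nonnegative. For bounded $w,w'$ the following hold.
\begin{itemize}
\item[(a)] $\|\cR w\|_\omega\le\|w\|_*\le\|w\|_\omega$. Moreover $|\langle w,G\rangle|\le C_R\|G\|_{H^{\gamma/2}}\|w\|_*$ for smooth $G$ supported in $\{|v|\le R\}$.
\item[(b)] $\big|(w,w')_*-\int\omega\,w\,\cR w'\big|\lesssim\|w\|_*\|\cR w'\|_\omega$.
\item[(c)] $\|w-Sw\|_*^2+\|w-\phi_\ve*w\|_*^2\lesssim\ve^\gamma\|w\|_\infty^2$.
\end{itemize}
\end{prop}

Here is the informal reason for the value of $\kappa$. In the norm $\|\cdot\|_*$, the porous medium equation dissipates $(u^m-\rho^m)(u-\rho)\ge|u-\rho|^{m+1}$. Against this dissipation, $\cE$ costs $\ell^{-\theta(m+1)/m}$ and $\cM$ costs $\ell^{-d}$. A box of side $\ell$ relaxes in macroscopic time $\ve^\gamma$, which suggests that $r$ costs $\ell^{-d}+\ve^\gamma$. Balancing $\ell^{-a}$ with $\ve^\gamma$ gives $n^{-\kappa}$. Relaxation is slower at low density, however, so the cost of $r$ requires proof. This is the purpose of Sections \ref{s4} and \ref{s6}.

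\section{Local entropy production}\label{s4}

For a density $f$ with respect to $\nu$, let
\[
I_{x,y}(f)=\int c_{x,y}(\eta)\big[\sqrt{f(\eta^{x,y})}-\sqrt{f(\eta)}\big]^2d\nu\le2M .
\]
Let $B(v)=\lfloor nv\rfloor+\Lambda_{5\ell}$. This box contains all the sites on which $u(v)$ and $q(v)$ depend. Put
\[
\cD(f,v)=\ell^{-d}\sum_{x,y\in B(v)}p(y-x)I_{x,y}(f).
\]
Let $f_{t,v}$ be the density of the law of $\eta_t$ restricted to $\lfloor nv\rfloor+\Lambda_{6\ell}$.

\begin{prop}\label{entropy}
For every initial law, $\displaystyle\int_0^T\!\!\int\omega(v)\,\cD(f_{t,v},v)\,dv\,dt\lesssim M^3n^{-\gamma}$.
\end{prop}

\begin{proof}
Let $f^k_t$ be the density of the law of $\eta_t$ restricted to $\Lambda_k$. We may assume $f_t^k>0$: replace $\mu_n$ by $(1-\delta)\mu_n+\delta\nu$ and let $\delta\to0$ at the end. By convexity, $I_{x,y}$ of a marginal density increases with the box, once the box contains the $M$-neighborhood of $\{x,y\}$. The entropy $H_k=\int f^k\log f^k\,d\nu$ lies in $[0,|\Lambda_k|\log2]$, and
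\begin{equation}\label{dH}
\frac{dH_k}{dt}=\frac{n^\gamma}2\sum_{x,y}p(y-x)T^k_{x,y},\qquad T^k_{x,y}=\E\Big[c_{x,y}(\eta_t)\log\frac{f_t^k(\eta_t^{x,y})}{f_t^k(\eta_t)}\Big].
\end{equation}

If $x,y\notin\Lambda_k$, then $T^k_{x,y}=0$. If $x,y\in\Lambda_{k-M}$, the inequality $\log s\le2(\sqrt s-1)$ gives $T^k_{x,y}\le-I_{x,y}(f^k)$. Call the other pairs \emph{boundary pairs}. A given pair is a boundary pair for at most $|x-y|+M\le2M|x-y|$ values of $k$.

For a boundary pair, write $\bar f=f^k$. Let $f$ be the marginal density on any box containing $\Lambda_k$ and the $M$-neighborhood of $\{x,y\}$. Let a prime denote evaluation at $\eta^{x,y}$. We use (R1), then $f-f'\le2\sqrt f\,|\sqrt f-\sqrt{f'}|$ and $\log s\le\sqrt s$, to get
\[
T^k_{x,y}=\int_{\bar f'>\bar f}c_{x,y}(f-f')\log\frac{\bar f'}{\bar f}\,d\nu\le2\Big(MI_{x,y}(f)\int f\,\frac{\bar f'}{\bar f}\,d\nu\Big)^{1/2}.
\]
The last integral equals $1$ if $x,y\in\Lambda_k$. If only $x\in\Lambda_k$, it is at most $2$, because $\bar f'$ is at most the sum of $\bar f$ and of $\bar f$ with the site $x$ flipped. Hence
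\begin{equation}\label{bdry}
T^k_{x,y}\le3\sqrt{MI_{x,y}(f)}\le5M .
\end{equation}

For $j\ge1$ put
\[
E_j=\int_0^T\sum_{x,y\in\Lambda_{jn}}p(y-x)I_{x,y}\big(f_t^{(j+1)n}\big)\,dt,\qquad K_j=j^dM^3n^{d-\gamma}.
\]
Integrate \eqref{dH} in time and average over $(j+1)n\le k<(j+2)n$. The initial entropy and the boundary pairs with $|x-y|>n$ contribute $O(K_j)$, since $\sum_{|z|>n}p(z)\lesssim n^{-\gamma}$. For the other boundary pairs we use the first bound in \eqref{bdry}. Therefore
\[
E_j\lesssim K_j+\int_0^T\!\!\sum_{\substack{x,y\in\Lambda_{(j+3)n}\\|x-y|\le n}}\!\!p(y-x)\frac{M|x-y|}n\sqrt{MI_{x,y}\big(f_t^{(j+4)n}\big)}\,dt\lesssim K_j+\sqrt{K_jE_{j+3}}.
\]
The last step is the Cauchy--Schwarz inequality together with $\sum_{|z|\le n}p(z)|z|^2\lesssim n^{2-\gamma}$.

Thus $E_j\le CK_j+\frac12E_{j+3}$. Since $E_j\le2MT|\Lambda_{jn}|$ grows polynomially in $j$, iteration gives $E_7\lesssim M^3n^{d-\gamma}$. A given pair lies in $B(v)$ only for $v$ in a set of measure $O(\ve^d)$. Hence
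\[
\int_0^T\!\!\int_{[0,1)^d}\cD(f_{t,v},v)\,dv\,dt\lesssim n^{-d}E_7\lesssim M^3n^{-\gamma}.
\]
The initial law was arbitrary, so the same bound holds on every integer translate of the unit cube. Summing against $\omega$ ends the proof.
\end{proof}

\section{Characterization of the limit}\label{s5}

\subsection{Proof of Theorem \ref{main1}}
Take $\ell=\lceil n^{\gamma/4}\rceil$ and $\theta=1-\gamma/2$, and write $M=M_n$. The hypothesis gives $M^5n^{-\gamma/4}\to0$ and $M\ell^{-\theta}\to0$. By Lemma \ref{rep1}, Proposition \ref{entropy} and the Cauchy--Schwarz inequality,
\begin{equation}\label{rsmall}
\E\int_0^T\|r_t\|_\omega^2\,dt\lesssim M^4\ell^{-d}+M^5\ell n^{-\gamma/2}\longrightarrow0 .
\end{equation}

We split the martingale by means of the usual stochastic convolution,
\[
X_t=\int_0^tP_{t-s}\,d\cM_s=\cM_t-\int_0^tAP_{t-s}\cM_s\,ds,\qquad\text{so that}\qquad\cM_t=X_t+A\int_0^tX_s\,ds .
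\]
For fixed $n$, \eqref{dynkin} shows that $\cM$ and its spatial derivatives are bounded, so $X$ is bounded. The It\^o isometry and Proposition \ref{noise} give $\E X_t(v)^2\lesssim M\ell^{-d}$. Since $\cE=(\lambda+A)\cR\cE$, we can rewrite \eqref{dynkin} as
\[
u_t=u_0-A\int_0^t\bar q_s\,ds+\bar e_t,\qquad\bar q=q-\cR\cE-X,\qquad\bar e_t=X_t+\lambda\int_0^t\cR\cE_s\,ds .
\]
By \eqref{rsmall}, Proposition \ref{cons} and the convergence $\Phi_{h^n}\to\Phi$, both $\bar q-\Phi(u)$ and $\bar e$ tend to zero in $L^2(\mathbb P\otimes dt\otimes\omega\,dv)$.

The kernel of $\cR$ is integrable, so $\cR(\pi_0^n-g)(v)\to0$ in probability for each $v$. Dominated convergence and Proposition \ref{norm}(c) give $\E\|u_0-g\|_*^2\to0$. Proposition \ref{stab} now yields
\[
\E\sup_{t\le T}\Big\|\int_0^t(\bar q_s-\Phi(\rho_s))\,ds\Big\|_\omega^2\longrightarrow0 .
\]

For $G\in C_c^\infty(\R^d)$ we have $|G|+|AG|\le C_G\,\omega$ and
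\[
\langle u_t-\rho_t,G\rangle=\langle u_0-g,G\rangle-\Big\langle\int_0^t(\bar q_s-\Phi(\rho_s))\,ds,AG\Big\rangle+\langle\bar e_t,G\rangle .
\]
It remains to control $\langle X_t,G\rangle=\langle\cM_t,G\rangle-\int_0^t\langle X_s,AG\rangle ds$ uniformly in $t$. This identity at $t=T$ gives $\E\langle\cM_T,G\rangle^2\to0$. Doob's inequality then gives $\E\sup_t\langle X_t,G\rangle^2\to0$. Finally, $|\langle\pi^n_t-u_t,G\rangle|\le\|G-SG\|_1\to0$, and a general $G\in C_c(\R^d)$ is reached by approximation in $L^1$. \qed

\subsection{Proof of Theorem \ref{main2}}
The left-hand side is bounded, so we may assume that $n$ is large. We have $\ell^{-d}\le\ell^{-a}\lesssim n^{-\kappa}$ and $\ve^\gamma\lesssim n^{-\kappa}$. Take $\theta=ma/(m+1)$, which is allowed in Proposition \ref{cons}. Define
\begin{equation}\label{Theta}
\Theta=\min\big\{r^2/u^{m-1},\ |r|^{(m+1)/m}\big\},
\end{equation}
with $\Theta=0$ if $u=0$, in which case $r=0$. Since $u,|r|\le1$, we have $r^2\le\Theta$. Lemma \ref{rep2} and Proposition \ref{entropy} give
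\begin{equation}\label{Thetasmall}
\E\int_0^T\!\!\int\omega\,\Theta_t\,dv\,dt\lesssim\ell^{-d}+\ve^\gamma\lesssim n^{-\kappa}.
\end{equation}

Put $w=u-\rho$ and $\zeta=q-\rho^m$. Dynkin's formula and Proposition \ref{noise} give
\begin{equation}\label{ito}
\|w_t\|_*^2\le\|w_0\|_*^2+2\int_0^t(w_s,-A\zeta_s+\cE_s)_*\,ds+C\ell^{-d}+\mathcal N_t,
\end{equation}
where $\mathcal N$ is a martingale with jumps $\pm2(w,\psi_{x,y})_*+\|\psi_{x,y}\|_*^2$. Since $\|\psi_{x,y}\|_*\lesssim\ell^{-d}$, the same proposition gives
\begin{equation}\label{qv}
\E\mathcal N_T^2\lesssim\ell^{-d}\Big(\sup_{t\le T}\E\|w_t\|_*^2+\ell^{-d}\Big).
\end{equation}
We have $\cR(-A\zeta+\cE)=-\zeta+\lambda\cR\zeta+\cR\cE$. Parts (a) and (b) of Proposition \ref{norm} give first $|\int\omega w\cR\zeta|\lesssim\|w\|_*\|\zeta\|_\omega$, and then
\begin{equation}\label{drift}
(w,-A\zeta+\cE)_*\le-\int\omega w\zeta+C\ell^{-\theta}\int\omega|w|+C\|w\|_*\big(\|\zeta\|_\omega+\ell^{-\theta}\big).
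\end{equation}

Since $\rho$ is only bounded, these steps are performed with $\rho$ and $\rho^m$ replaced by $\phi_\tau*\rho$ and $\phi_\tau*\rho^m$, for which the time-integrated equation holds pointwise. This changes $\sup_t\|w_t\|_*$ and the time integral of the right-hand side of \eqref{drift} by at most a deterministic $o(1)$ as $\tau\to0$. That follows from Proposition \ref{norm}(c) and dominated convergence. The constants do not depend on $\tau$, so we suppress it.

Let $\cQ=(u^m-\rho^m)(u-\rho)$. Then
\[
w\zeta=\cQ+wr,\qquad\cQ\ge\max\{u^{m-1}w^2,|w|^{m+1}\},\qquad\zeta^2\le2m\cQ+2\Theta .
\]
Young's inequality, applied with each of the two lower bounds on $\cQ$, gives $|wr|\le\frac16\cQ+C\Theta$. It also gives $C\ell^{-\theta}|w|\le\frac16\cQ+C'\ell^{-a}$. As $2\theta\ge a$, we conclude that
\[
\|w_t\|_*^2+\int_0^t\!\!\int\omega\cQ\le\|w_0\|_*^2+C\int_0^t\Big(\|w_s\|_*^2+\int\omega\Theta_s\Big)ds+C\ell^{-a}+\mathcal N_t .
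\]

Let $K=\E\|w_0\|_*^2+n^{-\kappa}$. Taking expectations, \eqref{Thetasmall} and Gronwall's lemma give $\sup_t\E\|w_t\|_*^2\lesssim K$. By \eqref{qv} and Doob's inequality, $\E\sup_t|\mathcal N_t|\lesssim K$. Hence
\[
\E\sup_{t\le T}\|w_t\|_*^2+\E\int_0^T\!\!\int\omega|w|^{m+1}\lesssim K.
\]
The theorem follows because $\|u_t-\pi^n_t\|_*^2\lesssim\ve^\gamma$ for all $t$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The variance of $u_0(v)$ is at most $\sum_x\varphi_x(v)^2\lesssim\ell^{-d}$. Its mean differs from $Sg(v)$ by $O(1/\ell)$, because the kernel of $S$ has gradient $O(\ve^{-d-1})$ and support of diameter $O(\ve)$. Proposition \ref{norm}(a),(c) gives $\E\|\pi^n_0-g\|_*^2\lesssim\ell^{-1}+\ve^\gamma\lesssim n^{-\kappa}$. The displayed bound follows from part (a).
\end{proof}

\begin{rem}\label{lower}
The error $\|\pi^n_t-\rho_t\|_*^2$ cannot in general be $o(n^{-\gamma})$. Take $\rho\equiv\frac12$, a function $\chi\in C_c^\infty((0,1)^d)$ with integral $1$, and $G(v)=\sum_{x\in[0,n)^d}(\eta(x)-\frac12)\chi(nv-x)$. Then $\langle[\eta]-\frac12,G\rangle=\frac14$ and $\|G\|_{H^{\gamma/2}}\lesssim n^{\gamma/2}$. So $\|[\eta]-\frac12\|_*^2\gtrsim n^{-\gamma}$ for every $\eta$. Note that $\kappa/\gamma\to1$ as $\gamma\to0$.
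\end{rem}

\section{Replacement lemmas}\label{s6}

Fix $v$ and a density $f$ that depends on the sites of $\lfloor nv\rfloor+\Lambda_{6\ell}$. We omit $v$ from the notation and write $\cD=\cD(f,v)$ and $I_{x,y}=I_{x,y}(f)$. Integrals are taken with respect to $\nu$. A permutation $\sigma$ of sites acts by $(\sigma\eta)(\sigma x)=\eta(x)$ and preserves $\nu$. We write $f^\sigma(\eta)=f(\sigma\eta)$. The letter $b$ denotes a nearest-neighbor bond, or its transposition, and $\nabla_bf=f^b-f$. By (R2), $\int(\nabla_b\sqrt f)^2\le MI_b$.

\begin{lem}[General replacement]\label{rep1}
For $(h,M)$-gradient rates, $\int r^2f\lesssim M^4\ell^{-d}+M^{7/2}\ell\sqrt{\cD}$.
\end{lem}

\begin{lem}[Porous medium replacement]\label{rep2}
In the setting of Theorem \ref{main2}, the function \eqref{Theta} satisfies $\int\Theta f\lesssim\ell^{-d}+\ell^\gamma\cD$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{rep1}]
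Let $h$ depend on the sites $z_1,\dots,z_L$, where $L\le M$. Choose $x,y_1,\dots,y_L$ independently with law $(\varphi_x)$, and write $\mathbf E$ for their expectation. For fixed $\eta$, the variables $\eta(y_i)$ are independent and Bernoulli with mean $u$.

Outside an event of probability $O(M^2\ell^{-d})$, the $2L$ sites $x+z_i$, $y_i$ are distinct. In that case let $\sigma$ exchange $x+z_i$ with $y_i$ for all $i$. Otherwise let $\sigma$ be the identity. Then
\[
r=\mathbf E[h_x-h_x^\sigma]+O(M^3\ell^{-d}),\qquad|r|\le2M,\qquad|r-r^\sigma|\lesssim M^3\ell^{-d}.
\]
A change of variables gives
\[
\int r^2f=\mathbf E\int h_x\,(rf-r^\sigma f^\sigma)+O(M^4\ell^{-d})\lesssim M^4\ell^{-d}+M^2\,\mathbf E\int|f-f^\sigma| .
\]

Decompose each of the $L$ exchanges into nearest-neighbor ones along the path that adjusts one coordinate at a time. Each bond of the path is used at most twice. A given bond lies on a given one of these paths with probability $O(\ell^{1-d})$. Since $\int|\nabla_bf|\le2\sqrt{MI_b}$,
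\[
\mathbf E\int|f-f^\sigma|\lesssim M\ell^{1-d}\sum_{b\subset B(v)}\sqrt{MI_b}\lesssim M^{3/2}\ell\sqrt\cD .\qedhere
\]
\end{proof}

We turn to Lemma \ref{rep2}. For a finite set $U$ let $\eta(U)=\prod_{x\in U}\eta(x)$. An \emph{$i$-segment} is a set $\Sigma^i_x=\{x,\dots,x+(i-1)e\}$. Put
\[
q_i=\sum_x\varphi_x\,\eta(\Sigma^i_x),\qquad\text{so that}\qquad q_0=1,\quad q_1=u,\quad r=q_m-u^m .
\]
The proof has three steps. Long jumps give approximate relations between the products $q_iq_j$ (Lemma \ref{long}). Nearest-neighbor jumps prevent $q_m$ from being much smaller than $u^m$ (Lemma \ref{short}). An algebraic identity then combines the two.

\begin{lem}\label{long}
If $2\le i\le m$ and $i+j\in\{m,m+1\}$, then
\[
\int\big(\sqrt{q_iq_j}-\sqrt{q_{i-1}q_{j+1}}\big)^2f\lesssim\ell^{-d}+\ell^\gamma\cD .
\]
\end{lem}

\begin{proof}
Let $\mathbf E$ denote summation against $\varphi_x\varphi_y$ over the pairs with $|x-y|>M+3m$. For such a pair let $U=\Sigma^i_x\cup\Sigma^j_y$ and $x'=x+(i-1)e$. Define $\sigma$ as follows. First shift $\Sigma^j_y$ to $\Sigma^j_{y+e}$ by $j$ nearest-neighbor exchanges. Then exchange $x'$ and $y$. Thus $\sigma U=\Sigma^{i-1}_x\cup\Sigma^{j+1}_y$.

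If $\eta(U)=1$, then just before the last exchange $N^i_{x',y}=m-1$, because $j\ge m-i$. So $c_{x',y}\ge\frac12$ at that moment. Telescoping, and using $p(y-x')\gtrsim\ell^{-d-\gamma}$, we get
\[
\mathcal I:=\mathbf E\int\eta(U)\big(\sqrt{f^\sigma}-\sqrt f\big)^2\lesssim\mathbf E\Big[I_{x',y}+\sum_{k=0}^{j-1}I_{y+ke,y+(k+1)e}\Big]\lesssim\ell^\gamma\cD .
\]

Let $X=\mathbf E\,\eta(U)$ and $Y=\mathbf E\,\eta(\sigma U)$. They differ from $q_iq_j$ and $q_{i-1}q_{j+1}$ by $O(\ell^{-d})$. Put
\[
Z=X+Y+\ell^{-d},\qquad W=\frac{X-Y}Z,\qquad\Xi=\int(X-Y)Wf .
\]
Since $(\sqrt X-\sqrt Y)^2\le(X-Y)W+\ell^{-d}$, it suffices to bound $\Xi$. By a change of variables,
\begin{align*}
\Xi&=\mathbf E\int\eta(U)\,(Wf-W^\sigma f^\sigma)\\
&=\mathbf E\int\eta(U)\big(\sqrt f-\sqrt{f^\sigma}\big)\big(W\sqrt f+W^\sigma\sqrt{f^\sigma}\big)+\mathbf E\int\eta(U)(W-W^\sigma)\sqrt{ff^\sigma}.
\end{align*}
By the Cauchy--Schwarz inequality, the first term is at most $\big(2\mathcal I\int(X+Y)W^2f\big)^{1/2}\le\sqrt{2\mathcal I\,\Xi}$.

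Each $\sigma$ moves $O(1)$ sites, so it changes $X$ and $Y$ by $O(\ell^{-d})$. Hence $|W-W^\sigma|\lesssim\ell^{-d}\min\{1/Z,1/Z^\sigma\}$. The second term is therefore at most a constant times
\[
\ell^{-d}\,\mathbf E\int\eta(U)\Big(\frac fZ+\frac{f^\sigma}{Z^\sigma}\Big)=\ell^{-d}\int\frac{X+Y}Zf\le\ell^{-d}.
\]
Thus $\Xi\lesssim\mathcal I+\ell^{-d}$.
\end{proof}

The next proof uses cells that hold a bounded number of particles on average, in the spirit of the lower bound for the dilute Bose gas in \cite{LY}.

\begin{lem}\label{short}
There is $c_1=c_1(d,m)>0$ such that $\int\big(c_1u-q_m^{1/m}\big)_+^{m+1}f\lesssim\ell^{-d}+\cD$.
\end{lem}

\begin{proof}
For a box $Q$, let $N_Q$ be its number of particles and $H_Q$ the number of occupied $m$-segments contained in it.

\emph{Step 1: one cell.} Let $Q$ have sides in $[R,2R]$, where $R\ge m$. We claim that for every local $F\ge0$,
\begin{equation}\label{cell}
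\int N_Q\mathbf 1_{\{N_Q\ge m\}}F\lesssim R^{d(m-1)}\Big(\int H_QF+R\sum_{b\subset Q}\int(\nabla_b\sqrt F)^2\Big).
\end{equation}

Given $U\subset Q$ with $m$ points, choose an $m$-segment $\Sigma\subset Q$ that meets $U$. We move $U$ onto $\Sigma$ by nearest-neighbor steps to unused sites. Take a point of $U\setminus\Sigma$ closest to $\Sigma$ and bring it next to $\Sigma$ along a shortest path. Slide the points inside $\Sigma$ to free the adjacent site, move the point in, and repeat.

After erasing loops, we have distinct sets $U=U_0,\dots,U_k=\Sigma$ with $k\lesssim R$. All of them meet $\Sigma$, and $U_l$ is the image of $U_{l-1}$ under a bond $b_l$. Since $N_Q$ is invariant under these exchanges,
\[
\int\frac{\eta(U)}{N_Q^{m-1}}F\le2\int\frac{\eta(\Sigma)}{N_Q^{m-1}}F+2k\sum_{l=1}^k\int\frac{\eta(U_{l-1})}{N_Q^{m-1}}(\nabla_{b_l}\sqrt F)^2,
\]
with the convention $0/0=0$. Now sum over $U$. On the left, $\binom Nm N^{1-m}\ge m^{-m}N$ for $N\ge m$. On the right, a given set $U'$ lies on the paths of $O(R^{d(m-1)})$ sets $U$, because each such $U$ has a point within distance $m$ of $U'$. Also, for fixed $b$, we have $\sum_{U'\cap b\ne\emptyset}\eta(U')\le2N_Q^{m-1}$. This proves \eqref{cell}.

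\emph{Step 2: one level of density.} The weights $(\varphi_x)$ are a mixture of uniform distributions on translates $B'\subset B(v)$ of $\Lambda_\ell$. The function $(u,q)\mapsto(c_1u-q^{1/m})_+^{m+1}$ is convex, and nonincreasing in $q$. By Jensen's inequality it suffices to prove the lemma with $u$ and $q_m$ replaced by
\[
u'=N_{B'}/V,\qquad q'=H_{B'}/V,\qquad\text{where }V=|B'| .
\]
For $\beta\in\{1,\frac12,\frac14,\dots\}$ let $\cA=\{\beta/2<u'\le\beta\}$. The levels with $\beta^m<(5m)^d\ell^{-d}$ contribute $O(\ell^{-d})$ in total.

For any other level, let $R=\lceil4m\beta^{-1/d}\rceil\le\ell$, and partition $B'$ into boxes $Q$ with sides in $[R,2R]$. There are at most $V\beta/(4m)$ boxes, so $\sum_QN_Q\mathbf 1_{\{N_Q\ge m\}}\ge V\beta/4$ on $\cA$. Summing \eqref{cell} gives a constant $C_1=C_1(d,m)$ such that, for $F$ vanishing outside $\cA$,
\begin{equation}\label{level}
\beta^m\int F\le C_1\int q'F+\frac{C_1R}V\sum_{b\subset B'}\int(\nabla_b\sqrt F)^2 .
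\end{equation}

\emph{Step 3: localization.} Let $\tau=\beta^m/(2C_1)$, $W=(\sqrt\tau-\sqrt{q'})_+$ and $F=W^2f\mathbf 1_\cA$. The first term on the right of \eqref{level} is then at most half of the left-hand side. The event $\cA$ is invariant under the bonds $b\subset B'$, and on it
\[
(\nabla_b\sqrt F)^2\le2\tau(\nabla_b\sqrt f)^2+2(\nabla_b\sqrt{q'})^2\min\{f,f^b\}.
\]
At most $2dmH_{B'}$ bonds decrease $H_{B'}$, and for each of them $(\nabla_b\sqrt{q'})^2\le m^2/(VH_{B'})$. The exchanges that increase $H_{B'}$ give the same integral, by a change of variables. So the last term, summed and integrated, is $O(V^{-1}\int_\cA f)$. Since $\beta R\lesssim1$ and $\beta^mV\ge1$, we obtain from \eqref{level}
\[
\beta\int_\cA W^2f\lesssim\ell^{-d}\sum_{b\subset B'}\int_\cA(\nabla_b\sqrt f)^2+\ell^{-d}\int_\cA f .
\]

Set $c_1=(8C_1)^{-1/m}$. On $\cA$, if $(q')^{1/m}<c_1u'$, then $q'<\tau/4$ and $W^2\ge\tau/4$. Hence $(c_1u'-(q')^{1/m})_+^{m+1}\lesssim\beta W^2$ on $\cA$. Summing over the disjoint events $\cA$ ends the proof.
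\end{proof}

\begin{proof}[Proof of Lemma \ref{rep2}]
Let $\Delta$ be the sum of $|\sqrt{q_iq_j}-\sqrt{q_{i-1}q_{j+1}}|$ over the pairs $(i,j)$ in Lemma \ref{long}. For $1\le i\le m$,
\[
|\sqrt{q_iq_{m-i}}-\sqrt{q_m}|\le\Delta,\qquad|\sqrt{q_iq_{m+1-i}}-\sqrt{uq_m}|\le\Delta .
\]
By Lemmas \ref{long} and \ref{short}, it suffices to prove the pointwise bound
\begin{equation}\label{pointwise}
\Theta\lesssim\Delta^2+\big(c_1u-q_m^{1/m}\big)_+^{m+1}.
\end{equation}
We use the identity
\begin{equation}\label{identity}
\prod_{i=1}^m(q_iq_{m+1-i})=q_m^2\prod_{i=1}^{m-1}(q_iq_{m-i}).
\end{equation}

Suppose first that $4\Delta^2<uq_m$, and put $\delta=\Delta/\sqrt{uq_m}<\frac12$. Then $q_iq_{m+1-i}=uq_m\exp(O(\delta))$. Since $u\le1$, also $q_iq_{m-i}=q_m\exp(O(\delta))$. Thus \eqref{identity} gives $q_m=u^m\exp(O(\delta))$, and
\[
\Theta\le r^2/u^{m-1}\lesssim u^{m+1}\delta^2\lesssim\Delta^2 .
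\]

Suppose now that $4\Delta^2\ge uq_m$, so that $q_iq_{m+1-i}\le9\Delta^2$. We claim that $q_m^{(m+1)/m}\lesssim\Delta^2$. This is clear if $q_m\le4\Delta^2$. Otherwise $q_iq_{m-i}\ge q_m/4$, and \eqref{identity} gives $(9\Delta^2)^m\ge4^{1-m}q_m^{m+1}$. Finally,
\[
\Theta\le|r|^{(m+1)/m}\le q_m^{(m+1)/m}+u^{m+1}\lesssim q_m^{(m+1)/m}+\big(c_1u-q_m^{1/m}\big)_+^{m+1}.
\]
This proves \eqref{pointwise}.
\end{proof}

\appendix

\section{Discrete convergences}\label{apA}

Let $D_zf=f(\cdot+z/n)-f$ and $A_n=-n^\gamma\sum_zp(z)D_z$. Let $\mathsf p_t$ be the kernel of $P_t$. It is a stable density, and by scaling $\|\nabla^j\mathsf p_t\|_1=C_jt^{-j/\gamma}$.

\begin{proof}[Proof of Proposition \ref{cons}]
Denote the left-hand side of (R3) by $j^z_x$. By symmetry, $\cL\eta(x)=\frac12\sum_zp(z)(j^z_{x-z}-j^z_x)$. Let $\Psi=S\mathsf p_t$ be the kernel of $P_tS$. Then (R3) gives
\[
P_t\cE=\big((A-A_n)\Psi\big)*[h]+\frac{n^\gamma}2\sum_zp(z)\sum_{i=1}^d(D_{-z}D_{e_i}\Psi)*[J^{z,i}].
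\]
With $N=\max\{\ell,nt^{1/\gamma}\}$ we have $\|\nabla^j\Psi\|_1\lesssim(n/N)^j$ for $j=1,2$. Hence
\[
\sum_zp(z)\|D_{-z}D_{e_i}\Psi\|_1\lesssim\frac1N\sum_zp(z)\min\Big\{1,\frac{|z|}N\Big\}\lesssim N^{-\gamma-\theta}.
\]
Indeed, the middle sum is of order $N^{-\gamma}$ for $\gamma<1$, of order $N^{-1}\log(2N)$ for $\gamma=1$, and of order $N^{-1}$ for $\gamma>1$.

Next consider the $L^1$-valued function $F(z)=p(z)(D_z+D_{-z})\Psi$ of $z\in\R^d$. We have
\[
(A-A_n)\Psi=\frac{n^\gamma}2\Big(\sum_zF(z)-\int F(z)\,dz\Big).
\]
Taylor's formula gives $\|F(z)\|_1\lesssim N^{-2}|z|^2p(z)$ and $\|\nabla_z^2F(z)\|_1\lesssim N^{-2}p(z)$. Use the first bound on the unit cube centered at $0$, and the midpoint rule on the other unit cubes. This gives $\|(A-A_n)\Psi\|_1\lesssim n^\gamma N^{-2}\le n^\gamma N^{-\gamma-\theta}$. Altogether,
\[
\|\cR\cE\|_\infty\lesssim Mn^\gamma\int_0^\infty\max\{\ell,nt^{1/\gamma}\}^{-\gamma-\theta}dt\lesssim M\ell^{-\theta}.\qedhere
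\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{noise}]
The functions $P_s\varphi_x$ are nonnegative and sum to $1$. So, pointwise and for all $s,t\ge0$,
\[
\frac{n^\gamma}2\sum_{x,y}p(y-x)\,P_s\psi_{x,y}\,P_t\psi_{x,y}=\sum_xP_s\varphi_x\,A_nP_t\varphi_x\le\|A_nP_t\varphi_0\|_\infty .
\]
Taking $s=0$ for the first term of the proposition and $s=t$ for the second, it suffices to bound the integral of the right-hand side over $t>0$. The symbol of $A$ is $c|\xi|^\gamma$ with $c>0$. The symbol of $A_n$ is $n^\gamma\sum_zp(z)(1-\cos(\xi\cdot z/n))\lesssim|\xi|^\gamma$. Also $|\hat\varphi_0(\xi)|\le n^{-d}|\hat\phi(\ve\xi)|$. Therefore
\[
\int_0^\infty\|A_nP_t\varphi_0\|_\infty\,dt\lesssim n^{-d}\int\!\!\int_0^\infty|\xi|^\gamma e^{-ct|\xi|^\gamma}|\hat\phi(\ve\xi)|\,dt\,d\xi\lesssim\ell^{-d}.\qedhere
\]
\end{proof}

\section{Properties of the fractional Laplacian}\label{apB}

Let
\[
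\Gamma(f_1,f_2)(v)=\frac12\int p(v-v')[f_1(v)-f_1(v')][f_2(v)-f_2(v')]\,dv',
\]
so that $A(f_1f_2)=f_1Af_2+f_2Af_1-2\Gamma(f_1,f_2)$. The weight satisfies
\[
|A\omega(v)|+\int p(v-v')\frac{[\omega(v)-\omega(v')]^2}{\omega(v)+\omega(v')}\,dv'\lesssim\omega(v).
\]
For the region $|v-v'|\le1$ this follows from $|\nabla\omega|+|\nabla^2\omega|\lesssim\omega$. For $|v-v'|>1$ it follows from $p(v-v')\lesssim\omega(v-v')$ and $\omega*\omega\lesssim\omega$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{comm}
\int\frac{\Gamma(\omega,Y)^2}\omega\lesssim\iint p(v-v')[\omega(v)+\omega(v')][Y(v)-Y(v')]^2\,dv\,dv'=4\int\omega\,\Gamma(Y,Y).
\end{equation}
The same constant works if $p$ is replaced by any smaller nonnegative even kernel.

\begin{proof}[Proof of Proposition \ref{norm}]
By mollification we may assume that $w$ and $w'$ are smooth with bounded derivatives. Put $Y=\cR w$ and $Y'=\cR w'$. Since $YAY=\frac12A(Y^2)+\Gamma(Y,Y)$, the choice of $\lambda$ gives
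\begin{equation}\label{coercive}
\|w\|_*^2=\int\big(\lambda\omega+\tfrac12A\omega\big)Y^2+\int\omega\,\Gamma(Y,Y)\ge\int\omega\big(Y^2+\Gamma(Y,Y)\big).
\end{equation}
Thus $\|Y\|_\omega^2\le\|w\|_*^2\le\|w\|_\omega\|Y\|_\omega$, which is the first claim of (a). For the second, write $\langle w,G\rangle=\lambda\langle Y,G\rangle+\int\Gamma(Y,G)$. Only pairs with a point in $\{|v|\le R\}$ contribute, so the Cauchy--Schwarz inequality and \eqref{coercive} apply.

For (b), the product rule gives
\[
\int\omega Yw'=\int Y'(\lambda+A)(\omega Y)=\int\omega Y'w+\int Y'\big(YA\omega-2\Gamma(\omega,Y)\big).
\]
By \eqref{comm} and \eqref{coercive}, the last integral is $O(\|Y'\|_\omega\|w\|_*)$.

For (c), the kernel of $S$ is even and has support of diameter $O(\ve)$. So $\|\mathsf p_t-S\mathsf p_t\|_1\lesssim\min\{1,\ve^2t^{-2/\gamma}\}$. Integrating in $t$ gives $\|\cR(w-Sw)\|_\infty\lesssim\ve^\gamma\|w\|_\infty$, which implies the claim. The same argument applies to $\phi_\ve$.
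\end{proof}

\section{Uniqueness and stability of weak solutions}\label{apC}

For existence we quote \cite{TEJ}. If $\Phi$ is continuous and nondecreasing and $g\in L^1\cap L^\infty$, then \eqref{pde} has a bounded integrable distributional solution in $C([0,T];L^1_{\rm loc})$. These solutions preserve the order of the initial data and satisfy $\|\rho_t\|_\infty\le\|g\|_\infty$. For measurable $g$ with values in $[0,1]$, the solutions with data $g\mathbf 1_{\{|v|\le k\}}$ therefore increase with $k$. By dominated convergence, their limit is a weak solution.

Uniqueness was proved in \cite{TEJ} under an integrability condition, and in \cite{GMP} for bounded solutions with $\Phi$ locally Lipschitz. We need a stability estimate for merely continuous $\Phi$. As in the classical uniqueness proofs, we integrate in time and linearize.

\begin{prop}\label{stab}
Let $\Phi$ be continuous and nondecreasing, and let $\delta>0$. There is $C_\delta=C(d,\gamma,T,\Phi,\delta)$ with the following property. Let $\rho$ be a weak solution of \eqref{pde}. Let $\bar g,u$ be measurable with values in $[0,1]$, and let $\bar q,\bar e$ be bounded and measurable. Suppose that $u_t=\bar g-A\int_0^t\bar q_s\,ds+\bar e_t$ in distributions for every $t\le T$. Then
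\[
\sup_{t\le T}\Big\|\int_0^t(\bar q_s-\Phi(\rho_s))ds\Big\|_\omega^2\le\delta+C_\delta\Big(\|\bar g-g\|_*^2+\int_0^T\big(\|\bar q_t-\Phi(u_t)\|_\omega^2+\|\bar e_t\|_\omega^2\big)dt\Big).
\]
In particular, the weak solution of \eqref{pde} is unique.
\end{prop}

\begin{proof}
Let $Z_t=\cR(g-\bar g)+\int_0^t(\bar q_s-\Phi(\rho_s))ds$. The two equations give
\[
AZ_t=\rho_t-u_t+\bar e_t-\lambda Z_0,
\]
so $Z$, $\partial_tZ$ and $AZ$ are bounded. Given $\delta'>0$, choose a piecewise linear $\tilde\Phi$ with slopes in some interval $[1/K,K]$ and $\|\Phi-\tilde\Phi\|_\infty\le\delta'$. Write $\tilde\Phi(u)-\tilde\Phi(\rho)=\alpha(u-\rho)$, where $\alpha$ is measurable with values in $[1/K,K]$. Then
\[
\partial_tZ+\alpha AZ=F_1+F_2,\qquad|F_1|\le2\delta',\qquad F_2=\bar q-\Phi(u)+\alpha(\bar e-\lambda Z_0).
\]

Let $\tilde Z=\phi_\tau*Z$. Define $\tilde A$ and $\tilde\Gamma$ with the truncated kernel $\tilde p=p\mathbf 1_{\{|v|>\tau'\}}$. Then $\partial_t\tilde Z+\alpha\tilde A\tilde Z=F_1+\tilde F_2$, where $\tilde F_2\to F_2$ in $L^2(dt\otimes\omega\,dv)$ as first $\tau'\to0$ and then $\tau\to0$.

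Since $\tilde Af=\|\tilde p\|_1f-\tilde p*f$, Picard iteration gives a unique bounded solution of $\partial_tV+\alpha\tilde AV=F$, $V_0=0$, for each bounded $F$. It also shows that $V\ge0$ when $F\ge0$. Take $F=F_1$. Applying positivity to $2\delta't\pm V$ gives $|V|\le2\delta'T$.

The difference $U=\tilde Z-V$ satisfies $\tilde AU=(\tilde F_2-\partial_tU)/\alpha$. Let $E(t)=\int\omega\big(U_t^2+\tilde\Gamma(U_t,U_t)\big)$. By \eqref{comm},
\begin{align*}
E'&=2\int\partial_tU\,\big(\omega U+\omega\tilde AU-\tilde\Gamma(\omega,U)\big)\\
&\le-\frac2K\|\partial_tU\|_\omega^2+\|\partial_tU\|_\omega\big(2K\|\tilde F_2\|_\omega+C\sqrt E\big)\le C_K\big(E+\|\tilde F_2\|_\omega^2\big).
\end{align*}
By \eqref{coercive}, $E(0)\le\|\phi_\tau*(g-\bar g)\|_*^2$. Apply Gronwall's lemma and remove the regularizations to get
\[
\sup_{t\le T}\|Z_t\|_\omega^2\le C\delta'^2+C_K\Big(\|g-\bar g\|_*^2+\int_0^T\|F_2\|_\omega^2\,dt\Big),
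\]
with $C$ independent of $K$. Since $\|Z_0\|_\omega\le\|g-\bar g\|_*$, the estimate follows by taking $\delta'$ small.

If $u$ is a second weak solution, take $\bar g=g$, $\bar q=\Phi(u)$ and $\bar e=0$, and let $\delta\to0$. Then $\int_0^t\Phi(u_s)ds=\int_0^t\Phi(\rho_s)ds$ for all $t$, and the equation gives $u_t=\rho_t$.
\end{proof}

\end{document}
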